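\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\F{\mathcal{F}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\mathbf{e}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\up{{\uparrow}}
\def\down{{\downarrow}}

\title{Kleitman's problem about comparable pairs in grids and in the continuous cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleitman proved in 1966 that among families of given size in the Boolean lattice, those closest to the middle layer have the fewest comparable pairs. For products of longer chains this is false, and Balogh and Wagner asked what the truth is there and in the cube $[0,1]^n$.

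We prove that in every product of chains, and for every size, some optimal family is order-convex. This gives an exact min--max theorem which contains Kleitman's theorem. In the cube we show that the minimizer is unique for every dimension $n\geq2$ and every volume, and we characterize it. In the square it is described by an integrable system, which yields a constant asked for by Balogh and Wagner. For chains of any length $k$, and in any dimension, we find the minimum asymptotically when the density tends to zero. It is attained near the surface $\sum_i\Phi^{-1}(x_i)=0$, where $\Phi$ is the normal distribution function.
\end{abstract}

\section{Introduction}

For a subset $\F$ of a finite poset $P$, let $c_k(\F)$ be the number of $k$-chains $x_1<\ldots<x_k$ in $\F$, and let $c_k(P,M)$ be the minimum of $c_k(\F)$ over families of size $M$. When $P=\{0,1\}^n$, the theorems of Sperner~\cite{sperner} and Erd\H{o}s~\cite{erdos} say for which $M$ this minimum is zero. Erd\H{o}s and Katona asked what happens for larger $M$. Call a family \emph{centered} if its elements have ranks as close to the middle as possible.

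\begin{theorem}[Kleitman~\cite{kleitman}]\label{kleitman}
If $P=\{0,1\}^n$, then for every $M$ the minimum $c_2(P,M)$ is attained by a centered family.
\end{theorem}

Kleitman conjectured the same for all $k$. After work of Das--Gan--Sudakov~\cite{dgs} and Dove--Griggs--Kang--Sereni~\cite{dgks}, Balogh and Wagner~\cite{bw} proved this for $M\leq(1-\eps)2^n$ and large $n$, and Samotij~\cite{samotij} proved it in full. Samotij's method uses a symmetry group that is transitive on maximal chains. The first natural posets without one are the \emph{grids} $[m_1]\times\ldots\times[m_n]$ and the cube $[0,1]^n$, ordered coordinatewise.

For measurable $A\subseteq[0,1]^n$ let $c_k(A)$ be the volume of $\{(x_1,\ldots,x_k)\in A^k:x_1\leq\ldots\leq x_k\}$, and let $f(n,\mu,k)$ be its infimum over sets of measure $\mu$.

\begin{problem}[Balogh--Wagner~\cite{bw}]\label{problem}
Which families of given size in $[m]^n$, and which sets of given measure in $[0,1]^n$, minimize $c_k$? In particular, what is $f(2,\frac12,2)$?
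\end{problem}

Balogh--Wagner and Noel--Scott--Sudakov~\cite{nss} conjectured that centered families minimize $c_2$ in $[m]^n$ once $n$ is large. Balogh--Pet\v{r}\'{\i}\v{c}kov\'a--Wagner~\cite{bpw} disproved this for every $m\geq3$. They confirmed it for $m=3$ up to almost the size of three layers, and noted that it is unclear how to extend Kleitman's compressions to larger $m$. In the cube there are analogues of the theorems of Sperner and Erd\H{o}s~\cite{empr,mpv}, but we know of no earlier progress on the continuous part of Problem~\ref{problem}.

Our main result identifies the part of Theorem~\ref{kleitman} that survives. Call a family \emph{convex} if it contains $z$ whenever it contains $x$ and $y$ with $x\leq z\leq y$.

\begin{theorem}\label{main}
For every grid $P$ and every $0\leq M\leq|P|$, the minimum $c_2(P,M)$ is attained by a convex family.
\end{theorem}

Convexity turns the problem into one about flows. For real $\lambda\geq0$, give each pair $x<y$ a weight in $[0,1]$, so that every element is the lower end of pairs of total weight at most $\lambda$, and also the upper end of pairs of total weight at most $\lambda$. Let $\nu_P(\lambda)$ be the largest possible total weight.

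\begin{theorem}\label{minmax}
Let $P$ be a grid whose largest antichain has size $w$. For every $\lambda\geq0$,
\begin{equation}\label{minmaxeq}
\min_{\F\subseteq P}\big(c_2(\F)+\lambda|P\setminus\F|\big)=\nu_P(\lambda),
\end{equation}
and the minimum is attained by a convex family invariant under all automorphisms of $P$. Consequently
\begin{equation}\label{envelope}
c_2(P,M)\geq\max_{\lambda\geq0}\big(\nu_P(\lambda)-\lambda(|P|-M)\big),
\end{equation}
and the right hand side is the lower convex envelope of the left. Among any $w$ consecutive integers in $[0,|P|]$ there is an $M$ for which equality holds in \eqref{envelope}.
\end{theorem}

For $\lambda=1$, equation \eqref{minmaxeq} is Dilworth's theorem. For other $\lambda$ it is false in general posets: take $\lambda=3$ and five elements $a,b<z<c,d$. In the Boolean lattice \eqref{envelope} is always an equality, and we recover Theorem~\ref{kleitman}.

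In the cube the answer is exact for every volume. The \emph{degree} $d_A(z)$ of a point $z\in[0,1]^n$ is the measure of the set of points of $A$ comparable with $z$.

\begin{theorem}\label{cube}
Let $n\geq2$ and $0<\mu<1$. Up to null sets, exactly one set $A\subseteq[0,1]^n$ of measure $\mu$ satisfies $A=\{z:d_A(z)\leq\lambda\}$ for some $\lambda$, and it is the unique minimizer of $c_2$ among sets of measure $\mu$. It is convex, and invariant under permutations of the coordinates and under $x\mapsto(1,\ldots,1)-x$. The function $\mu\mapsto f(n,\mu,2)$ is convex and continuously differentiable, with derivative $\lambda$.
\end{theorem}

In particular all boundary points of $A$ inside the cube have the same degree, as Balogh and Wagner suggested for $n=2$. In that case we can say more.

\begin{theorem}\label{square}
For $0<\mu<1$ there is exactly one choice of $\lambda>0$ and of a continuous nondecreasing function $z$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\mu,\infty)$, such that
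\begin{equation}\label{delay}
z'(t)\big(z(t+\lambda)-z(t-\lambda)\big)=1\qquad(0<t<\mu).
\end{equation}
The optimal set in the square is $\{(z(s),1-z(t)):s,t\in[0,\mu],\ |s-t|\leq\lambda\}$, and
\begin{equation}\label{value}
f(2,\mu,2)=\frac12\Big(\lambda\mu-\int_0^\lambda z(t)\,dt\Big).
\end{equation}
\end{theorem}

Proposition~\ref{half} solves \eqref{delay} for $\mu=\frac12$ in elementary functions and gives $f(2,\frac12,2)\approx0.024737$.

For $k\geq3$ Theorem~\ref{main} is false (see Section~\ref{open}), and we do not solve Problem~\ref{problem} at positive density. We do solve it asymptotically when the density tends to zero. Set
$$N=n(k-1),\qquad\gamma_n=\frac1{\sqrt n}\Big(\frac n{n-1}\Big)^{(n-1)/2}.$$

\begin{theorem}\label{sparse}
For fixed $n,k\geq2$ and $\mu\to0$ we have $\displaystyle f(n,\mu,k)=(1+o(1))\frac{\mu^{N+1}}{(N+1)!\,\gamma_n^N}$.
\end{theorem}

\begin{cor}\label{grids}
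Fix $n,k\geq2$, and let $m\to\infty$ and $M/m^{n-1}\to\infty$. Then
$$c_2([m]^n,M)=(1+o(1))\,m^{2n}f(n,M/m^n,2).$$
If moreover $M=o(m^n)$, then
$$c_k([m]^n,M)=(1+o(1))\frac M{(N+1)!}\Big(\frac M{\gamma_nm^{n-1}}\Big)^N.$$
\end{cor}

As in Kleitman's conjecture, the same construction works for all $k$ in Theorem~\ref{sparse}. For $n\geq3$ it is not centered, and centered sets contain more $k$-chains by a factor exponential in $n(k-1)$.

The proof of Theorem~\ref{main} uses only exchanges of two comparable elements, a move that goes back to Kleitman~\cite{kleitman}. The new ingredient is a maximum principle for the degree function, which needs no knowledge of where the optimal family lies. We give it in Section~\ref{discrete} and adapt it to the cube in Section~\ref{continuous}. Section~\ref{plane} treats the square. Theorem~\ref{sparse} has an independent proof, given in Section~\ref{longer}.

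\section{Set-up}

In this section $P$ is a grid or the cube, and $|\cdot|$ denotes size or measure accordingly. Subsets of the cube are assumed measurable. Having chosen a coordinate direction, we write points as $(q,t)$, where $t$ is the chosen coordinate and $q$ lists the others. The \emph{lines} in this direction are obtained by fixing $q$.

A function $d$ on $P$ is \emph{supermodular} if $d(z)+d(z')\leq d(z\wedge z')+d(z\vee z')$ for all $z,z'$. Such a function satisfies
\begin{equation}\label{incr}
d(a,t)-d(a,s)\leq d(q,t)-d(q,s)\qquad(a\leq q,\ s\leq t).
\end{equation}
Let $x$ be comparable with $z$, and let $z^{(i)}$ be $z$ with its $i$th coordinate replaced by $x_i$. Changing one coordinate at a time, we get from \eqref{incr} that
\begin{equation}\label{axes}
d(x)-d(z)\geq\sum_{i=1}^n\big(d(z^{(i)})-d(z)\big).
\end{equation}

For $X,Y\subseteq P$ and $\lambda\geq0$ define
$$L_\lambda(X,Y)=|\{(x,y)\in X\times Y:x<y\}|+\lambda|P\setminus X|+\lambda|P\setminus Y|.$$
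Clearly
\begin{equation}\label{cut}
L_\lambda(X,Y)\geq c_2(X\cap Y)+\lambda|P\setminus(X\cap Y)|+\lambda|P\setminus(X\cup Y)|.
\end{equation}
A \emph{monotone pair} $(U,D)$ consists of an up-set $U$ and a down-set $D$. If $U\cup D=P$, then
\begin{equation}\label{tight}
L_\lambda(U,D)=c_2(U\cap D)+\lambda|P\setminus(U\cap D)|.
\end{equation}
Every convex set $\F$ is the intersection of such a pair: let $U$ be the up-set generated by $\F$ and let $D=\F\cup(P\setminus U)$.

\begin{lemma}\label{rounding}
Let $\psi$ be a convex function. The sum $\psi(v-u)+\psi(v'-u')$ does not increase if the vectors $(u,v)$ and $(u',v')$ are replaced by their coordinatewise minimum and maximum. For integer vectors, the same holds if they are replaced by the floor and the ceiling of their average.
\end{lemma}
\begin{proof}
In both cases the two new arguments of $\psi$ have the same sum as the old ones and are no further apart.
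\end{proof}

\textbf{Notation.} We write $\e_1,\ldots,\e_n$ for the unit vectors, $\one$ for their sum, and $t_+=\max\{t,0\}$. Further, $\up x=\{y:y\geq x\}$ and $\down x=\{y:y\leq x\}$. For sets, convexity always refers to the order.

\section{Comparable pairs in grids}\label{discrete}

\subsection{Proof of Theorem~\ref{main}}

Fix $0<\eps<|P|^{-3}$. To break ties, let $\omega(x,y)=1+\eps\|x-y\|_1$ if $x\leq y$ or $y\leq x$, and let $\omega(x,y)=0$ otherwise. Choose $\F$ of size $M$ minimizing the sum of $\omega(x,y)$ over pairs $x<y$ in $\F$. By the choice of $\eps$, it also minimizes $c_2$. We will show that it is convex. For all $z\in P$ put
$$d(z)=\sum_{a\in\F}\omega(a,z).$$

\begin{lemma}\label{swap}
If $x\in\F$ and $z\notin\F$ are comparable, then $d(z)>d(x)$.
\end{lemma}
\begin{proof}
Replacing $x$ by $z$ changes the total weight by $(d(z)-\omega(x,z))-(d(x)-1)$. This is nonnegative, and $\omega(x,z)>1$.
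\end{proof}

\begin{lemma}\label{super}
The function $d$ is supermodular.
\end{lemma}
\begin{proof}
We check this for each $\omega(a,\cdot)$. Let $z,z'$ be incomparable. If $a$ is comparable with neither, there is nothing to prove. If it is comparable with both, then $a\leq z\wedge z'$ or $a\geq z\vee z'$, and equality holds. Suppose that it is comparable with $z$ only. If $a\leq z$ then $\omega(a,z)\leq\omega(a,z\vee z')$, and if $a\geq z$ then $\omega(a,z)\leq\omega(a,z\wedge z')$.
\end{proof}

The next lemma is the maximum principle.

\begin{lemma}\label{nomax}
If $z\pm\e_i\in P$ and $d(z\pm\e_i)\leq d(z)$ for both signs, then $d(z\pm\e_i)=d(z)$.
\end{lemma}
\begin{proof}
Write $z=(q,t)$ in direction $i$. It suffices to prove that
$$d(q,t+1)+d(q,t-1)-2d(q,t)\geq0.$$
We show that for each $a$, the members of $\F$ of the form $(a,s)$ make a nonnegative total contribution to the left hand side. If $a$ is incomparable with $q$ they contribute nothing. If $a=q$, each contribution is nonnegative because $|s-t|$ is convex in $t$.

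Let $a<q$ and $\omega_0=1+\eps\|q-a\|_1$. The point $(a,s)$ contributes $\eps-\omega_0$ if $s=t$, contributes $\omega_0$ if $s=t+1$, and contributes $0$ otherwise. By \eqref{incr},
$$d(a,t+1)-d(a,t)\leq d(q,t+1)-d(q,t)\leq0.$$
Hence, by Lemma~\ref{swap}, $(a,t)\in\F$ implies $(a,t+1)\in\F$, and the total is nonnegative. The case $a>q$ is symmetric and uses $d(q,t-1)\leq d(q,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call $z\notin\F$ a \emph{hole} if both $\F^-=\F\cap\down z$ and $\F^+=\F\cap\up z$ are nonempty. Suppose that holes exist. Among the holes with the largest value of $d$, let $z$ be a maximal one.

Let $x\in\F^-$ and $y\in\F^+$, and suppose that $x_i<z_i<y_i$ for some $i$. Then each of $z\pm\e_i$ is a hole or a member of $\F$, so $d(z\pm\e_i)\leq d(z)$ by the choice of $z$ or by Lemma~\ref{swap}. Lemma~\ref{nomax} gives $d(z+\e_i)=d(z)$. By Lemma~\ref{swap} the point $z+\e_i$ is then a hole, contrary to the maximality of $z$.

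Thus $z-x$ and $y-z$ have disjoint supports. So $z'=x+y-z$ lies in $P$, with $z\wedge z'=x$ and $z\vee z'=y$. By Lemmas~\ref{super} and~\ref{swap},
$$d(z')\leq d(x)+d(y)-d(z)<d(x),$$
and one more use of Lemma~\ref{swap} shows that $z'\in\F$.

Now fix $x\in\F^-$. We have shown that $\F\cap\up x$ contains both $\F^+$ and its translate $\F^++(x-z)$. These are disjoint, since no point of the translate lies above $z$. For $y\in\F^+$, both $\omega(x,y)$ and $\omega(x,x+y-z)$ are at least $\omega(z,y)$. Therefore
$$d(z)>d(x)\geq2\sum_{y\in\F^+}\omega(z,y).$$
By symmetry $d(z)>2\sum_{x\in\F^-}\omega(z,x)$. The two sums add up to $d(z)$, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{minmax}}

We use the network from Fulkerson's proof of Dilworth's theorem~\cite{fulkerson}, with different capacities. Take two copies of $P$. Join a source to each element of the first copy, and each element of the second copy to a sink, by arcs of capacity $\lambda$. Whenever $x<y$, join $x$ in the first copy to $y$ in the second by an arc of capacity $1$. The max-flow min-cut theorem gives $\nu_P(\lambda)=\min_{X,Y}L_\lambda(X,Y)$. By \eqref{cut} this is at least the left hand side of \eqref{minmaxeq}. By Theorem~\ref{main} and \eqref{tight} it is also at most that. This proves \eqref{minmaxeq}, and shows that every minimum cut $(X,Y)$ gives an optimal family $X\cap Y$. Since $c_2(P,M)$ is nondecreasing in $M$, the statement on the convex envelope follows.

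For the remaining statements we may assume $\lambda>0$: when $\lambda=0$ the empty family is optimal, and where the envelope has slope zero both sides of \eqref{envelope} vanish. Let $\mathcal M$ be the set of monotone pairs with $L_\lambda(U,D)=\nu_P(\lambda)$. By \eqref{cut}, each of them has $U\cup D=P$, and equality holds in \eqref{envelope} for
$$M=|U\cap D|=|U|+|D|-|P|.$$

Fix a direction $i$. Monotone pairs correspond to pairs of nonincreasing functions $u,v$ with values in $\{0,\ldots,m_i\}$, through $U=\{(q,t):t>u(q)\}$ and $D=\{(q,t):t\leq v(q)\}$. In these terms
$$L_\lambda(U,D)=\sum_{q<q'}\binom{(v(q')-u(q))_++1}2+\sum_q\binom{(v(q)-u(q))_+}2+\lambda\sum_q\big(m_i+u(q)-v(q)\big).$$
Each term is a convex function of a difference. (Such sums are basic examples in discrete convex analysis~\cite{murota}.) By Lemma~\ref{rounding}, $\mathcal M$ is closed under minima, maxima and rounded averages of the pairs $(u,v)$. In particular it is a lattice under the order in which $(U,D)\preceq(U',D')$ means $U\supseteq U'$ and $D\subseteq D'$. Its least element is invariant under all automorphisms of $P$.

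Suppose that $(U',D')$ covers $(U,D)$ in $\mathcal M$. Then $U\setminus U'$ and $D'\setminus D$ meet each line, in each direction, at most once, since otherwise a rounded average would lie strictly between the two pairs. These two sets are convex, so they are antichains. Hence $|U\cap D|$ and $|U'\cap D'|$ differ by at most $w$. If $\lambda$ is the slope of a segment of the envelope, then by Theorem~\ref{main} both ends of the segment arise from members of $\mathcal M$. Any two members are joined by a sequence of covering steps, up or down, and this completes the proof.\qed

\medskip

Let us see how Theorem~\ref{kleitman} follows. In $\{0,1\}^n$ an invariant convex family consists of consecutive layers $a,\ldots,b$. If $a+b\geq n+2$, then layer $a-1$ is larger than layer $b$, and for $a<b$ its elements have fewer neighbors in layers $a,\ldots,b-1$. Exchanging these two layers would improve a minimizer of \eqref{minmaxeq} with $\lambda>0$. By symmetry $|a+b-n|\leq1$, so the minimizer is centered. When layers are filled one at a time from the middle outwards, the number of comparable pairs is a convex function of $M$. It therefore equals the right hand side of \eqref{envelope}.

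\section{Comparable pairs in the cube}\label{continuous}

Throughout this section $n\geq2$. A \emph{density} is a Borel function $\phi:[0,1]^n\to[0,1]$. Given $\phi$, put
$$d^-(z)=\int_{\down z}\phi,\qquad d^+(z)=\int_{\up z}\phi,\qquad d=d^-+d^+,\qquad c_2(\phi)=\frac12\int\phi\,d.$$
The function $d$ is Lipschitz. It is also supermodular, because the indicator functions of $\up a$ and $\down a$ are. We say that $\phi$ is \emph{balanced at level $\lambda$} if $\phi=1$ almost everywhere on $\{d<\lambda\}$ and $\phi=0$ almost everywhere on $\{d>\lambda\}$.

\subsection{Balanced densities are convex sets}

\begin{prop}\label{balanced}
Let $\phi$ be balanced at level $\lambda$, with $\int\phi>0$. Then $\lambda>0$, the set $T=\{d=\lambda\}$ is null, and $K=\{d\leq\lambda\}$ is convex. In particular $\phi$ is the indicator function of $K$ almost everywhere.
\end{prop}
\begin{proof}
\textbf{Step 1: $\phi$ vanishes almost everywhere on $T$.} Let $d_i^\pm(z)$ be the analogues of $d^\pm(z)$ inside the $(n-1)$-dimensional slice through $z$ in which coordinate $i$ is fixed. For $j\neq i$ define $d_{ij}^\pm(z)$ likewise, with coordinates $i$ and $j$ fixed; if $n=2$ this means $d_{ij}^\pm=\phi$. The functions $d_i^\pm$ are Lipschitz in $z_j$, and almost everywhere
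$$\partial_id=d_i^--d_i^+,\qquad\partial_j(d_i^--d_i^+)=d_{ij}^-+d_{ij}^+.$$
A Lipschitz function of one variable has derivative zero almost everywhere on each level set. Using this twice, with Fubini's theorem, we get for all $i\neq j$ that
\begin{equation}\label{flat}
d_i^-=d_i^+\quad\text{and}\quad d_{ij}^-=d_{ij}^+=0\qquad\text{almost everywhere on }T.
\end{equation}
On the other hand $d_{12}^+>0$ at almost every point where $\phi>0$. This is trivial for $n=2$, and otherwise follows from Lebesgue's density theorem in each slice. Hence $\phi=0$ almost everywhere on $T$.

From now on we take $\phi$ to be exactly the indicator function of the relatively open set $O=\{d<\lambda\}$. Then \eqref{flat} still holds. Since $O$ is nonempty, $\lambda>0$.

\textbf{Step 2: if $h(t)=d(q,t)$ on some line and $r<s<t$, then $h(s)\leq\max\{h(r),h(t)\}$.} For almost all $t$ we have $h'(t)=\Delta(t)$, where
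$$\Delta(t)=|\{a\leq q:(a,t)\in O\}|-|\{b\geq q:(b,t)\in O\}|.$$
Suppose that $t_1<t_2$ and $h(t_1)=h(t_2)$. By \eqref{incr} we have $d(a,t_2)\leq d(a,t_1)$ for $a\leq q$, and $d(b,t_2)\geq d(b,t_1)$ for $b\geq q$. Hence $\Delta(t_2)\geq\Delta(t_1)$.

As $h$ is Lipschitz, almost every value $c$ has the property that $h'=\Delta\neq0$ at all points of $h^{-1}(c)$. If the claim fails, take such a $c$ strictly between $\max\{h(r),h(t)\}$ and $h(s)$. Let $t_1<s<t_2$ be the points of $h^{-1}(c)$ nearest to $s$ on the two sides. Then $\Delta(t_1)>0>\Delta(t_2)$, a contradiction.

\textbf{Step 3: $T$ is null.} Otherwise pick $z\in T$ in the open cube satisfying \eqref{flat}. We claim that no line through $z$ meets $O$. For $n\geq3$, such a line would make $d_{ij}^-(z)+d_{ij}^+(z)$ positive, where $i,j$ are two other directions. For $n=2$, the equality $d_i^-=d_i^+$ would force the line to meet $O$ on both sides of $z$, contrary to Step 2. By \eqref{axes}, it follows that no point of $O$ is comparable with $z$. So $d(z)=0$, whereas $\lambda>0$.

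\textbf{Step 4: $K$ is convex.} Let $H$ be the compact set of points lying between two points of $K$. Among the points maximizing $d$ on $H$, let $z$ have the largest coordinate sum, and suppose that $d(z)>\lambda$. Since $z$ lies below a point of $K$, we have $d^-(z)\leq\lambda$ and so $d^+(z)>0$. Similarly $d^-(z)>0$. Hence there are $x,y\in O$ with $x_i<z_i<y_i$ for all $i$.

For small $s>0$ we have $z+s\e_i\in H$, so $d(z+s\e_i)<d(z)$. By Step 2, $d\geq d(z)$ at all points below $z$ on each line through $z$. Now \eqref{axes} gives $d(x)\geq d(z)>\lambda$, a contradiction. Thus $H=K$.
\end{proof}

\subsection{Proof of Theorem~\ref{cube}}

Fix a direction. Up to null sets, a monotone pair is given by $U=\{(q,t):t\geq u(q)\}$ and $D=\{(q,t):t\leq v(q)\}$ for nonincreasing $u,v:[0,1]^{n-1}\to[0,1]$. Then
\begin{equation}\label{program}
L_\lambda(U,D)=\frac12\iint_{q\leq q'}\big(v(q')-u(q)\big)_+^2\,dq\,dq'+\lambda\int\big(1+u(q)-v(q)\big)\,dq,
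\end{equation}
which is a convex functional of $(u,v)$. Call the pair \emph{$\lambda$-stable} if
$$U=\{x:|D\cap\up x|\leq\lambda\}\qquad\text{and}\qquad D=\{y:|U\cap\down y|\leq\lambda\}.$$

\begin{lemma}\label{stable}
Let $\lambda>0$. Every $\lambda$-stable pair minimizes $L_\lambda$ among monotone pairs. All minimizing pairs have the same intersection $U\cap D$, up to null sets.
\end{lemma}
\begin{proof}
The gradient of \eqref{program} with respect to $v$, evaluated at $q$, is $|U\cap\down(q,v(q))|-\lambda$. For a stable pair this is zero where $v(q)<1$ and nonpositive where $v(q)=1$. Similarly the gradient with respect to $u$ is zero where $u(q)>0$ and nonnegative where $u(q)=0$. By convexity the pair is a minimizer.

If $(u,v)$ and $(\tilde u,\tilde v)$ are minimizers, then so is their average. This forces $(v(q')-u(q))_+=(\tilde v(q')-\tilde u(q))_+$ for almost all $q\leq q'$. Averaging over $q'\in q+[0,\delta]^{n-1}$ and letting $\delta\to0$, we get $(v-u)_+=(\tilde v-\tilde u)_+$ almost everywhere. So the two intersections have the same length on almost every line, and this holds in each direction. Direction $1$ shows that the integral of $x_n$ is the same over both.

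Now work in direction $n$, and suppose first that $u\leq\tilde u$ and $v\leq\tilde v$. On almost every line the second intersection is an upward translate of the first. As the integrals of $x_n$ agree, the two coincide almost everywhere. In general, compare both pairs with their pointwise minimum, which is a minimizer by Lemma~\ref{rounding}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cube}]
The densities of mass $\mu$ form a weak-$*$ compact set on which $c_2$ is continuous, so there is a minimizing density $\phi$. Its first variation shows that $\phi$ also minimizes $\int\psi\,d$ over densities $\psi$ of mass $\mu$, where $d$ is the degree function of $\phi$. Hence $\phi$ is balanced. By Proposition~\ref{balanced}, every minimizing density is a convex set of the form $A=\{d_A\leq\lambda\}$. In particular the minimum over densities is $f(\mu):=f(n,\mu,2)$.

Conversely, let $K=\{d_K\leq\lambda\}$ have measure $\mu$, and let $U$ and $D$ be the up-set and down-set it generates. By Proposition~\ref{balanced} we have $U\cap D=K$. Points outside $K$ have positive degree, so $U\cup D=[0,1]^n$. If $y\leq y'\in K$, then $|U\cap\down y|\leq d_K(y')\leq\lambda$. If $y\notin D$, then $|U\cap\down y|\geq d_K(y)>\lambda$. Together with the symmetric statements, this shows that $(U,D)$ is $\lambda$-stable.

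For each $\mu'$, apply \eqref{tight} to a convex minimizer of measure $\mu'$. Lemma~\ref{stable} then gives
\begin{equation}\label{support}
c_2(K)+\lambda(1-\mu)\leq f(\mu')+\lambda(1-\mu').
\end{equation}
With $\mu'=\mu$ this shows that $K$ is optimal. The pair representing any other minimizer of measure $\mu$ therefore also minimizes $L_\lambda$, so that minimizer equals $K$ by Lemma~\ref{stable}. The symmetries follow from uniqueness.

By \eqref{support}, $f$ has a supporting line at every $\mu$, of slope $\lambda$, so it is convex. If $\lambda'$ is the slope of any supporting line at $\mu$, then $K$ minimizes $c_2(\psi)-\lambda'\int\psi$ over all densities, so it is balanced at level $\lambda'$. The continuous function $d_K$ takes values on both sides of $\lambda$, hence $\lambda'=\lambda$. Thus $f$ is differentiable, and by convexity its derivative is continuous.
\end{proof}

The derivation of \eqref{support} also gives a test for optimality:
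\begin{equation}\label{test}
\text{if $(U,D)$ is $\lambda$-stable, $\lambda>0$ and $U\cup D=[0,1]^n$, then $U\cap D$ is optimal.}
\end{equation}

\textbf{Example.} Let $\frac12\leq a<1$, $U=\{x:\prod(1-x_i)\leq a\}$ and $D=\{x:\prod x_i\leq a\}$. The complement of $U$ lies in $[0,1-a]^n$, hence below every $y$ with $\prod y_i\geq a$. So the pair is stable with $\lambda=a-(1-|U|)$, and $U\cap D$ is optimal in every dimension. For $n=2$ this covers all $\mu\geq\ln2$.

\section{The unit square}\label{plane}

\begin{proof}[Proof of Theorem~\ref{square}]
Let $A=\{d\leq\lambda\}$ be the optimal set and let $\tau(x)=|A\cap\{x_1\leq x\}|$. By the symmetries of $A$,
$$d^-(x,1-y)-d^+(x,1-y)=|A\cap\{x_1\leq x\}|-|A\cap\{x_2\geq1-y\}|=\tau(x)-\tau(y).$$
On $A$ we have $|d^--d^+|\leq\lambda$. Outside $A$ one of $d^\pm$ vanishes by convexity, so $|d^--d^+|>\lambda$. Thus $A=\{(x,1-y):|\tau(x)-\tau(y)|\leq\lambda\}$. Every vertical section $A_x$ has positive length, so $\tau$ is strictly increasing. Its inverse $z$ satisfies \eqref{delay}, because $\tau'(x)=|A_x|$. Note also that $z(\mu-t)=1-z(t)$.

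Conversely, suppose that $\lambda$ and $z$ satisfy \eqref{delay}. Then $\lambda<\mu$, since otherwise $z'=1$ and $\mu=1$. Give the point $(z(s),1-z(t))$ the coordinates $(s,t)\in[0,\mu]^2$. Put $U=\{t-s\leq\lambda\}$, $D=\{s-t\leq\lambda\}$ and $A'=U\cap D$. By \eqref{delay}, the parts of $A'$ with $s\leq r$ and with $t\leq r$ both have area $r$. So $d^--d^+=s-t$ for the set $A'$. If $y\notin D$, then $|U\cap\down y|\geq d^-(y)>\lambda$. If $y\in D$, then $y$ lies below a point with $s-t=\lambda$, at which $d^+=0$ and $d^-=\lambda$, so $|U\cap\down y|\leq\lambda$. By symmetry the pair is $\lambda$-stable. By \eqref{test} and uniqueness $A'=A$ up to a null set, and this determines $z$ and $\lambda$.

Finally, let $\eta(x)=\int_0^1(\lambda-d(x,y))_+\,dy$. This function is Lipschitz, and for almost all $x$
$$\eta'(x)=-\int_{A_x}\big(|A_x\cap[0,y]|-|A_x\cap[y,1]|\big)\,dy=0.$$
Hence $\lambda\mu-2c_2(A)=\int_0^1\eta=\eta(0)=\int_0^1(\lambda-\tau(y))_+\,dy=\int_0^\lambda z$, which is \eqref{value}.
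\end{proof}

The functions $z_j(t)=z(t+j\lambda)$ with $0<t+j\lambda<\mu$ satisfy the finite system
\begin{equation}\label{lattice}
z_j'=\frac1{z_{j+1}-z_{j-1}},
\end{equation}
where the missing neighbors at the two ends are $0$ and $1$. The products $w_j=z_j'z_{j+1}'$ then satisfy $w_j'=w_j(w_{j-1}-w_{j+1})$, the integrable system of Kac and van Moerbeke~\cite{kvm}. We need only the solutions of \eqref{lattice} with $r=3$ or $r=4$ functions that are \emph{symmetric}, meaning that $z_{r-1-j}(-t)=1-z_j(t)$. For three functions take $\kappa>0$, $s=t/\kappa$ and
\begin{equation}\label{three}
z_0=\tfrac12+\kappa(s-1-e^{-s}),\qquad z_1=\frac1{1+e^{-s}},\qquad z_2=\tfrac12+\kappa(s+1+e^s).
\end{equation}
For four functions take $\alpha>\beta>0$,
$$G(t)=\frac{\beta^3e^{-\alpha^2t}+\alpha^3e^{-\beta^2t}}{\alpha\beta(\alpha^2-\beta^2)},$$
and
\begin{equation}\label{four}
z_0=1-G(t),\qquad z_1=-\frac1{G'(t)},\qquad z_2=1+\frac1{G'(-t)},\qquad z_3=G(-t).
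\end{equation}
Both are checked by differentiation. For the second, use
$$G(t)G''(t)-G'(t)^2=\alpha\beta e^{-(\alpha^2+\beta^2)t}=-G''(t)/G'(-t).$$
At $t=0$ we have $z_2-z_0=4\kappa$ in \eqref{three}, while $z_1=(\alpha-\beta)/(\alpha\beta)$ and $z_2-z_0=1/(\alpha-\beta)$ in \eqref{four}. So the parameters can be fitted, uniquely, to any increasing symmetric initial values, and there are no other increasing symmetric solutions.

\begin{prop}\label{half}
The equations
\begin{gather*}
G(-\theta)=1,\qquad G(\theta)=\tfrac12+\kappa(1+\ell+e^\ell),\qquad -G'(\theta)=1+e^\ell,\\
-1/G'(-\theta)=\tfrac12-\kappa(1-\ell+e^{-\ell}),\qquad8\theta+6\kappa\ell=\tfrac12
\end{gather*}
have exactly one solution with $\alpha>\beta>0$ and $\theta,\kappa,\ell>0$. For this solution,
$$f(2,\tfrac12,2)=\kappa^2(\ell+\sinh\ell)-\frac\theta2+\frac12\int_{-\theta}^\theta G(t)\,dt.$$
\end{prop}
\begin{proof}
We first show that $3\lambda<\mu<4\lambda$ when $\mu=\frac12$. By the Cauchy--Schwarz inequality and \eqref{delay},
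$$\mu^2\leq\int_0^\mu z'\cdot\int_0^\mu\frac1{z'}=\int_0^\mu\big(z(t+\lambda)-z(t-\lambda)\big)\,dt<2\lambda,$$
which gives the second inequality. Next, $\lambda$ is continuous in $\mu$. Also $\lambda\leq f(2,2\mu,2)/\mu=O(\mu^2)$, by convexity and comparison with a centered strip. So if the first inequality failed, we would have $\mu=3\lambda$ for some $\mu\leq\frac12$. For that $\mu$, the function $z$ consists of the three pieces \eqref{three} on some interval $|s|\leq\ell$, with $z_0=0$ at the left end, and with $z_0$ ending where $z_1$ begins. These conditions read
$$2\kappa(1+\ell+e^\ell)=1,\qquad\sinh\ell+\frac\ell{1+e^{-\ell}}=1.$$
The last expression is increasing in $\ell$, and its root lies in $(0.58,0.59)$. Then $\mu=6\kappa\ell=3\ell/(1+\ell+e^\ell)>0.51$, a contradiction.

Hence for $\mu=\frac12$ the system \eqref{lattice} has four functions on $(0,\mu-3\lambda)$ and three on $(\mu-3\lambda,\lambda)$. On each interval they are symmetric about its midpoint. After shifting time they are therefore given by \eqref{four} on some interval $|t|\leq\theta$ and by \eqref{three} on some interval $|s|\leq\ell$, where $\lambda=2\theta+2\kappa\ell$. The first equation of the proposition says that $z(0)=0$. The next three say that $z_0,z_1,z_2$ are continuous at the junction. The last says that the seven pieces have total length $\frac12$. So a solution exists.

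Conversely, given any solution, symmetry shows that the seven increasing pieces also match at the other junctions and end at $1$. They form a solution of \eqref{delay}, which is unique. Substituting \eqref{three} and \eqref{four} into \eqref{value} gives the formula.
\end{proof}

Numerically $\alpha\approx3.1270$, $\beta\approx1.4676$, $\theta\approx0.01256$, $\kappa\approx0.13925$ and $\ell\approx0.47817$, so that $f(2,\frac12,2)\approx0.024737$. The centered strip of area $\frac12$ gives about $0.024916$.

\section{Longer chains}\label{longer}

Fix $n,k\geq2$ and recall that $N=n(k-1)$.

\subsection{A projection inequality}

Let $T\subseteq[0,1]^n$ be a finite union of boxes. Let $p_i$ be the measure of its projection along direction $i$, and put $\Pi(T)=(p_1\cdots p_n)^{1/n}$. The next lemma can be seen as an ordered relative of the Loomis--Whitney inequality~\cite{lw}.

\begin{lemma}\label{projection}
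Every $S\subseteq T$ satisfies $\displaystyle c_k(S)\geq\frac{|S|^{N+1}}{(N+1)!\,\Pi(T)^N}$.
\end{lemma}
\begin{proof}
Let $i_1,i_2,\ldots$ be the periodic sequence $1,\ldots,n,1,\ldots,n,\ldots$. Let $V_r(S)$ be the measure of the set of $(x,s_1,\ldots,s_r)\in S\times[0,\infty)^r$ such that $x+s_1\e_{i_1}+\ldots+s_j\e_{i_j}\in S$ for all $j\leq r$. Keeping every $n$th point of such a walk gives $c_k(S)\geq V_N(S)$. So it suffices to show that
$$V_r(S)\geq\frac{|S|^{r+1}}{(r+1)!\,p_{i_1}\cdots p_{i_r}}.$$
We use induction on $r$, the case $r=0$ being trivial. Let $S_s$ be the set of $y\in S$ such that $S$ has length more than $s$ on the ray from $y$ in direction $\e_{i_r}$. Passing from $S$ to $S_s$ removes length at most $s$ from each line, so $|S_s|\geq|S|-sp_{i_r}$. Integrating over the last step of the walk, we get
$$V_r(S)\geq\int_0^\infty V_{r-1}(S_s)\,ds\geq\int_0^\infty\frac{(|S|-sp_{i_r})_+^r}{r!\,p_{i_1}\cdots p_{i_{r-1}}}\,ds,$$
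which is the required bound.
\end{proof}

If $S$ is covered by finitely many such sets $T_j$, we may split $S$ among them and apply the lemma to each part. H\"older's inequality then gives
\begin{equation}\label{holder}
c_k(S)\geq\frac{|S|^{N+1}}{(N+1)!\,\big(\sum_j\Pi(T_j)\big)^N}.
\end{equation}

\subsection{Gaussian coordinates}

Apply $\Phi^{-1}$ to each coordinate. This preserves the order and the boxes, and turns the open cube into $\R^n$ with the density $\rho(g)=(2\pi)^{-n/2}e^{-|g|^2/2}$. For the rest of this section the measures of sets, projections and chains are Gaussian. Let $g^\perp$ be the orthogonal projection of $g$ onto the hyperplane $E=\{g:\sum g_i=0\}$, and put $W=\rho^{1-1/n}$. The two properties of these coordinates that we need are
\begin{equation}\label{gauss}
W(g)\leq W(g^\perp),\qquad\frac1{\sqrt n}\int_EW=\gamma_n,
\end{equation}
where integrals over $E$ are taken with respect to Lebesgue measure.

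Given $R,\delta>0$, a \emph{cell} is a cube $\delta(z+[0,1)^n)$ with $z\in\Z^n$ which meets $[-R,R]^n$. We identify it with $z$. A set $H$ of cells is \emph{thin} if it contains no $z,z'$ with $z'\geq z+\one$.

\begin{lemma}\label{cover}
Fix $R$ and let $\delta\to0$. The union of any thin set $H$ can be covered by finitely many sets $T_j$, each a union of cells, with $\sum_j\Pi(T_j)\leq\gamma_n+o(1)$, uniformly in $H$.
\end{lemma}
\begin{proof}
Let $U\subseteq\Z^n$ be the up-set generated by $H$, and let
$$K=\{z\in U:z-\one\notin U,\ \|\delta z\|_\infty\leq R+1\}.$$
Since $H$ is thin, $H\subseteq K$. Each diagonal $z+\Z\one$ meets $K$ at most once, so $|K|=O(\delta^{1-n})$. Put $b=\lceil\delta^{-1/2}\rceil$. There is a residue $a$ modulo $b$ for which at most $n|K|/b=o(\delta^{1-n})$ pairs $(z,i)$ satisfy $z\in K$ and $z_i\equiv a$. Call these pairs \emph{exceptional}.

Partition $\Z^n$ into cubic blocks of side $b$ whose lowest corners have all coordinates congruent to $a$. For a block $B$ meeting $H$, let $T_B$ be the union of the cells in $H\cap B$, and let $n_i$ be the number of lines in direction $i$ that meet $H\cap B$. Since $b\delta\to0$, each one-dimensional Gaussian density is constant on the block up to a factor $1+o(1)$. So for any $z\in B$,
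$$\Pi(T_B)\leq(1+o(1))\,\delta^{n-1}W(\delta z)(n_1\cdots n_n)^{1/n}\leq(1+o(1))\,\delta^{n-1}W(\delta z)\frac{n_1+\ldots+n_n}n.$$
To each line counted by $n_i$ assign the pair $(z,i)$, where $z$ is its lowest point in $U\cap B$. Then $z\in K$. Either the pair is exceptional or $z-\e_i\notin U$, in which case we call it an \emph{entry}. Summing over the blocks,
$$\sum_B\Pi(T_B)\leq(1+o(1))\frac{\delta^{n-1}}n\sum_{\text{entries }(z,i)}W(\delta z)+o(1).$$

For each $y\in\Z^{n-1}\times\{0\}$, consider the doubly infinite path that goes from each point of $y+\Z\one$ to the next by the steps $\e_1,\ldots,\e_n$, in this order. These paths partition the edges of $\Z^n$, and each of them enters $U$ at most once. If the entry $(z,i)$ lies on the path of $y$, then $W(\delta z)\leq(1+o(1))W(\delta y^\perp)$ by \eqref{gauss}. The points $y^\perp$ form a lattice of covolume $1/\sqrt n$ in $E$. Hence the right hand side is at most $\frac{\sqrt n}n\int_EW+o(1)=\gamma_n+o(1)$.
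\end{proof}

\subsection{Proof of Theorem~\ref{sparse}}

\textbf{Upper bound.} Let $h\geq0$ be a nonzero Lipschitz function on $E$ with compact support, and put
$$A_w=\Big\{g:\Big|\sum_ig_i\Big|<\frac w2h(g^\perp)\Big\}.$$
For small $w$ the functions $\sum_ig_i\pm\frac w2h(g^\perp)$ are increasing, so $A_w$ is convex. Write $g=p+s\one/n$ with $p\in E$, so that $dg=dp\,ds/\sqrt n$. A $k$-chain is given by its first point $g$ and by $N$ nonnegative coordinate increments. It lies in $A_w$ exactly when its two ends do. This says that $s+\frac w2h(p)$ is positive, and that its sum with the increments is less than $wh(p)+O(w^2)$. Computing the volume of this simplex, we get as $w\to0$ that
$$|A_w|\sim\frac w{\sqrt n}\int_E\rho h,\qquad c_k(A_w)\sim\frac{w^{N+1}}{(N+1)!\sqrt n}\int_E\rho^kh^{N+1}.$$
As $h$ increases to $\rho^{-1/n}$, both integrands increase to $W$. Since $|A_w|$ is continuous in $w$, the upper bound follows from \eqref{gauss}.

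\textbf{Lower bound.} Fix $\eps>0$. Choose $R$ so that $2n\Phi(-R)^{1-1/n}\leq\eps$. The left hand side is the sum of $\Pi$ over the $2n$ half-spaces $\{\pm g_i>R\}$. Then choose $\delta$ so that the bound in Lemma~\ref{cover} is at most $\gamma_n+\eps$.

Let $|A|=\mu\to0$. We may assume that $c_k(A)=O(\mu^{N+1})$. Call a cell \emph{heavy} if $A$ has measure at least $\xi=\mu^{1+1/(2N)}$ in it. Suppose that $z$ and $z'\geq z+\one$ are both heavy. Then every $(k-1)$-chain in the first cell is extended by every point of the second. By Lemma~\ref{projection} applied with $k-1$ (trivially so if $k=2$),
$$c_k(A)\geq\frac{\xi^{N-n+2}}{(N-n+1)!}\geq\frac{\mu^{N+1/2}}{N!},$$
which is impossible for small $\mu$. So the heavy cells form a thin set. The other cells contain measure $o(\mu)$ of $A$ in total. What remains of $A$ is covered by the half-spaces and the sets from Lemma~\ref{cover}, so \eqref{holder} gives
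$$c_k(A)\geq(1-o(1))\frac{\mu^{N+1}}{(N+1)!\,(\gamma_n+2\eps)^N}.$$
As $\eps$ was arbitrary, the proof is complete.\qed

\medskip

For a thin centered slab in the original coordinates, the computation in the upper bound gives the same formula with $\gamma_n$ replaced by $\sigma_n/\sqrt n$. Here $\sigma_n$ is the volume of the section $\sum x_i=n/2$ of the cube. By Ball's theorem~\cite{ball}, every hyperplane section of the unit cube has volume at most $\sqrt2$, while $\sqrt n\,\gamma_n\geq\frac32$ for $n\geq3$. So for $n\geq3$ centered sets lose a factor of at least $(9/8)^{N/2}-o(1)$.

\section{Proof of Corollary~\ref{grids}}

Identify the points of $[m]^n$ with the open cubes of side $1/m$ in $[0,1]^n$.

Given a convex set $A$, let $\F$ consist of those $z$ for which all the cubes $z,z+\one,\ldots,z+(k-1)\one$ lie in $A$. A chain $z_1<\ldots<z_k$ in $\F$ gives the cubes $z_j+(j-1)\one$, and every choice of one point from each of them is a chain in $A$. So $c_k(\F)\leq m^{nk}c_k(A)$. There are at most $nm^{n-1}$ diagonals. On each, all cubes strictly between the first and the last that meet $A$ are contained in $A$. Hence $|\F|\geq m^n|A|-(k+1)nm^{n-1}$.

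Conversely, given $\F$ and an integer $r\geq k$, obtain $\F'$ by deleting the top $r$ members of $\F$ from each line in direction $1$. Let $A$ be the union of the cubes of $\F'$, so that $m^n|A|\geq|\F|-rm^{n-1}$. For $j<k$, each $j$-chain of $\F'$ is the beginning of at least $r$ different $k$-chains of $\F$. Counting weakly increasing $k$-tuples in $\F'$, we get
$$m^{nk}c_k(A)\leq\sum_{j=1}^k\binom{k-1}{j-1}c_j(\F')\leq\Big(1+\frac{2^k}r\Big)c_k(\F).$$

Let $r\to\infty$ with $r=o(M/m^{n-1})$, so that both constructions lose only $o(M)$ in size. If $M=o(m^n)$, both statements now follow from Theorem~\ref{sparse}, since the sets $A_w$ are convex. By passing to subsequences, it remains to treat $k=2$ when $M/m^n$ has a positive limit. If the limit is less than $1$, we use the convex minimizers of Theorem~\ref{cube}, and the fact that $f(n,\cdot,2)$ is continuous and positive on $(0,1]$. If it equals $1$, the whole grid gives the upper bound.\qed

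\section{Open problems}\label{open}

The main case of Problem~\ref{problem} that remains is that of longer chains at positive density. Theorem~\ref{main} does not extend to them. In $[3]^2$ the six points $(x,y)$ with $x\neq y$ contain two $3$-chains, while every convex family of six points contains at least three. This may be a purely discrete effect.

\begin{problem}
For $n\geq2$ and $k\geq3$, is $f(n,\mu,k)$ always attained by a convex set?
\end{problem}

Between the sizes for which \eqref{envelope} is an equality we know that an optimal family can be taken convex, but we do not have the exact value.

\begin{problem}
Can $c_2(P,M)$ be computed in time polynomial in $|P|$, for every grid $P$ and every $M$?
\end{problem}

Finally, since $\gamma_2=1$, Lemma~\ref{projection} shows that for $n=2$ the lower bound in Theorem~\ref{sparse} holds with no error term.

\begin{problem}
Is $f(n,\mu,k)\geq\mu^{N+1}/\big((N+1)!\,\gamma_n^N\big)$ for all $n$, $k$ and $\mu$?
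\end{problem}

\end{document}
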